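\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,hyperref}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Out}{Out}

\title{A short proof that 2-stack sorting is polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article gives a short proof that sortability by two stacks in series can be decided in
polynomial time. The question goes back to Knuth \cite{Knuth73}. It was settled by Pierrot and
Rossin \cite{PR}, whose proof rests on their separate study of pushall sorting \cite{PRpushall}.
The proof below consists of one recurrence on a table with three indices. It is self-contained, and
it yields an ${\mathcal O}(n^4)$ algorithm for permutations of size $n$.

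\section{Notations and definitions}

A \emph{word} is a finite sequence of distinct positive integers, its \emph{letters}. When their
order is irrelevant we identify a word with its set of letters. The empty word is denoted by
$\varepsilon$, and we set $\max\varepsilon=0$. Throughout, $\sigma=\sigma_1\ldots\sigma_n$ is a
permutation of $\{1,\dots,n\}$, and $\sigma[i..j]$ is the factor $\sigma_i\ldots\sigma_j$, which is
empty if $j=i-1$.

The machine reads $\sigma$ from left to right. It has two stacks $H$ and $V$, initially empty, and
three moves:
\[
\text{input}\ \xrightarrow{\ \rho\ }\ H\ \xrightarrow{\ \lambda\ }\ V\ \xrightarrow{\ \mu\ }\ \text{output}.
\]
Move $\rho$ pushes the next input letter on $H$, move $\lambda$ \emph{transfers} the top letter of
$H$ to the top of $V$, and move $\mu$ appends the top letter of $V$ to the output. The permutation
$\sigma$ is \emph{$2$-stack sortable} if some sequence of moves outputs $1\,2\ldots n$. For example,
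$\rho\lambda\rho\rho\rho\lambda\mu\mu\lambda\mu\lambda\mu$ sorts $2431$, and it transfers the
letters in the order $2134$.

\begin{defn}
An \emph{occurrence of $231$} in a word is a triple of letters $u,v,w$ that appear in this order,
not necessarily consecutively, and satisfy $w<u<v$. The letter $v$ is the \emph{peak} of the
occurrence. A word \emph{avoids $231$} if it has no such occurrence.
\end{defn}

Knuth \cite{Knuth68} showed that one stack sorts exactly the permutations avoiding $231$. For two
stacks in series, the minimal unsortable permutations form an infinite set \cite{Murphy02}.
Atkinson, Murphy and Ru\v{s}kuc \cite{AMR02} conjectured that the decision problem is NP-complete,
whereas Murphy \cite{Murphy02} conjectured that it lies in P.

To our knowledge, the only earlier proof of Murphy's conjecture is that of Pierrot and Rossin
\cite{PR}. They put sortings in a normal form at the right-to-left minima of $\sigma$, and split the
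contents of the stacks at these moments into $\ominus$-indecomposable blocks. By \cite{PRpushall},
each block has only linearly many configurations. The compatible choices of configurations are then
encoded by layered graphs, updated from one minimum to the next. Their preprint announces a running
time of ${\mathcal O}(n^5)$.

We work instead with the order in which the letters are transferred. Suppose that the letters of a
factor of $\sigma$ are transferred consecutively, and let $c$ be the smallest letter transferred
after them. The letters transferred before them are of two kinds. Those smaller than $c$ are known
without remembering any choice: they are \emph{all} the letters smaller than $c$ to the left of the
factor. Those larger than $c$ cannot leave $V$ before $c$ does, so they only put an upper bound on
the letters of the factor, and this bound can be tested without knowing the order of transfer. Hence
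a subproblem is described by a factor and the single number $c$.

Section~\ref{sec:general} recalls three classical facts and proves two lemmas on occurrences of
$231$. Section~\ref{sec:algo} derives the recurrence and the algorithm, and
Section~\ref{sec:complexity} bounds the running time.

\section{General results on two-stack sorting}\label{sec:general}

\subsection{Basic results}

Nothing in this subsection is new, but we include the proofs. Lemmas~\ref{lem:first}
and~\ref{lem:knuth} go back to \cite[Section~2.2.1]{Knuth68}. Lemma~\ref{lem:passes} is the standard
description of sortable permutations as products of two $231$-avoiding permutations; see for
instance \cite{Vatter26}.

\begin{defn}
A \emph{pass} of a word $s$ is any sequence of pushes and pops that takes all of $s$ through one
initially empty stack. We write $\Out(s)$ for the set of outputs of the passes of $s$. In particular
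$\Out(\varepsilon)=\{\varepsilon\}$.
\end{defn}

\begin{lem}\label{lem:first}
For a word $xs$ with first letter $x$,
\[
\Out(xs)=\{\alpha x\beta \mid s=s's'',\ \alpha\in\Out(s'),\ \beta\in\Out(s'')\}.
\]
\end{lem}

\begin{proof}
The letter $x$ goes to the bottom of the stack. The letters pushed while it stays there form a
prefix $s'$ of $s$. They are all popped before $x$, so their moves form a pass of $s'$. Popping $x$
empties the stack, and what follows is a pass of the remaining suffix $s''$. Conversely, any passes
of $s'$ and $s''$ can be combined in this way.
\end{proof}

\begin{lem}\label{lem:knuth}
The set $\Out(\tau)$ contains an increasing word if and only if $\tau$ avoids $231$.
\end{lem}

\begin{proof}
Suppose that a pass has increasing output and that $u,v,w$ is an occurrence of $231$ in $\tau$. As
$u$ must wait for $w$, it is still in the stack when $v$ is pushed. Then $v$ is output before $u$, a
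contradiction. Conversely, if $\tau=xs$ avoids $231$, then $s=s's''$ where the letters of $s'$ are
smaller than $x$ and those of $s''$ are larger. Both $s'$ and $s''$ avoid $231$, so the claim
follows by induction from Lemma~\ref{lem:first}.
\end{proof}

\begin{lem}\label{lem:passes}
The permutation $\sigma$ is $2$-stack sortable if and only if some word of $\Out(\sigma)$ avoids
$231$.
\end{lem}

\begin{proof}
Given a sorting, let $\tau$ list the letters in order of transfer. The moves $\rho,\lambda$ form a
pass of $\sigma$ with output $\tau$, and the moves $\lambda,\mu$ form a pass of $\tau$ with
increasing output. So $\tau\in\Out(\sigma)$, and $\tau$ avoids $231$ by Lemma~\ref{lem:knuth}.

Conversely, let $\tau\in\Out(\sigma)$ avoid $231$. Write a pass of $\sigma$ through $H$ with output
$\tau$ as $\rho^{a_1}\lambda\ldots\rho^{a_n}\lambda$. Write a pass of $\tau$ through $V$ with
increasing output, given by Lemma~\ref{lem:knuth}, as $\lambda\mu^{b_1}\ldots\lambda\mu^{b_n}$. Under
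the moves $\rho^{a_1}\lambda\mu^{b_1}\ldots\rho^{a_n}\lambda\mu^{b_n}$ each stack performs its own
pass, so these moves sort $\sigma$.
\end{proof}

\subsection{From a word to its factors}

Lemma~\ref{lem:first} builds the words of $\Out(\sigma)$ from smaller pieces. To test avoidance of
$231$ piece by piece, we assign each occurrence to the piece containing its peak.

\begin{defn}[safe word]
Let $\tau$ be a word, $L$ a finite set of positive integers and $c$ a positive integer, with $\tau$,
$L$ and $\{c\}$ pairwise disjoint. We say that $\tau$ is \emph{$(L,c)$-safe} if the word $L\,\tau\,c$
has no occurrence of $231$ whose peak is in $\tau$.
\end{defn}

Here $L$ may be written in any order, since only the first letter of such an occurrence can belong
to $L$. The empty word is always safe. A one-letter word $x$ is $(L,c)$-safe if and only if no
$u\in L$ satisfies $c<u<x$.

\begin{lem}\label{lem:split}
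A word $\alpha\beta$ is $(L,c)$-safe if and only if $\alpha$ is $(L,\min(\beta c))$-safe and $\beta$
is $(L\cup\alpha,c)$-safe.
\end{lem}

\begin{proof}
The condition on $\beta$ says that $L\,\alpha\,\beta\,c$ has no occurrence with peak in $\beta$. Let
$m=\min(\beta c)$. If an occurrence has its peak in $\alpha$ and its last letter in $\beta c$, then
it remains an occurrence when this last letter is replaced by $m$. So $L\,\alpha\,\beta\,c$ has an
occurrence with peak in $\alpha$ if and only if its subword $L\,\alpha\,m$ has one.
\end{proof}

The next lemma allows us to forget the elements of $L$ that are larger than $c$. We write
$L_{<c}=\{u\in L\mid u<c\}$.

\begin{lem}\label{lem:forget}
A word $\tau$ is $(L,c)$-safe if and only if it is $(L_{<c},c)$-safe and no $u\in L$ satisfies
$c<u<\max\tau$.
\end{lem}

\begin{proof}
Consider an occurrence in $L\,\tau\,c$ with peak $v$ in $\tau$. Either it lies in the subword
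$L_{<c}\,\tau\,c$, or its first letter is some $u\in L$ with $u>c$, and then $c<u<v\le\max\tau$. So
the two conditions are sufficient. The first is necessary because $L_{<c}\subseteq L$. The second is
necessary because any $u\in L$ with $c<u<\max\tau$ gives the occurrence $u,\max\tau,c$.
\end{proof}

\section{An iterative algorithm}\label{sec:algo}

\subsection{The sorting table}

Lemmas~\ref{lem:first} and~\ref{lem:split} already give a recursive test of sortability, but its
subproblems involve a set $L$, which may take exponentially many values. Thanks to
Lemma~\ref{lem:forget}, we shall only need the sets
\[
A(i,c)=\{\sigma_h \mid h<i \text{ and } \sigma_h<c\}.
\]

\begin{defn}[sorting table]
A \emph{state} is a triple $(i,j,c)$ with $1\le i\le j+1\le n+1$ and $1\le c\le n+1$, such that $c$
is not a letter of $\sigma[i..j]$. The entry $T(i,j,c)$ is {\tt true} if some word of
$\Out(\sigma[i..j])$ is $(A(i,c),c)$-safe, and {\tt false} otherwise.
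\end{defn}

\begin{lem}\label{lem:root}
The permutation $\sigma$ is $2$-stack sortable if and only if $T(1,n,n+1)$ is {\tt true}.
\end{lem}

\begin{proof}
The set $A(1,n+1)$ is empty, and the largest letter $n+1$ cannot end an occurrence of $231$. So a
word of $\Out(\sigma)$ is $(A(1,n+1),n+1)$-safe if and only if it avoids $231$. Now apply
Lemma~\ref{lem:passes}.
\end{proof}

\subsection{From shorter factors to longer ones}

If $j=i-1$, then $T(i,j,c)$ is {\tt true}. Otherwise we try every possibility for the position $k$
of the last letter read before $\sigma_i$ is transferred.

\begin{defn}[admissible index]\label{def:admissible}
Let $(i,j,c)$ be a state and let $i\le k\le j$. Put
\begin{gather*}
A=A(i,c),\qquad x=\sigma_i,\qquad s'=\sigma[i+1..k],\qquad s''=\sigma[k+1..j],\\
d=\min(s''c),\qquad e=\min(x,d).
\end{gather*}
The index $k$ is \emph{admissible} for $(i,j,c)$ if
\begin{enumerate}[(a)]
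\item no $u\in A$ satisfies $e<u<\max s'$,
\item no $u\in A\cup s'$ satisfies $d<u<x$, and
\item no $u\in s'\cup\{x\}$ satisfies $c<u<\max s''$.
\end{enumerate}
\end{defn}

Neither $e$ is a letter of $s'$ nor $c$ a letter of $s''$, so $(i+1,k,e)$ and $(k+1,j,c)$ are
states.

\begin{lem}\label{lem:recurrence}
For every state $(i,j,c)$ with $i\le j$,
\[
T(i,j,c)=\bigvee_{k\ \mathrm{admissible}}\big(\,T(i+1,k,e)\wedge T(k+1,j,c)\,\big),
\]
where $e=\min\{\sigma_i,\sigma_{k+1},\dots,\sigma_j,c\}$ as in Definition~\ref{def:admissible}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:first}, the words of $\Out(\sigma[i..j])$ are the words $\alpha x\beta$ with
$i\le k\le j$, $\alpha\in\Out(s')$ and $\beta\in\Out(s'')$. Fix such $k$, $\alpha$ and $\beta$, and
note that $\alpha$ and $\beta$ have the same letters as $s'$ and $s''$. By Lemma~\ref{lem:split},
applied twice, $\alpha x\beta$ is $(A,c)$-safe if and only if
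\[
\alpha \text{ is } (A,e)\text{-safe},\qquad
x \text{ is } (A\cup s',d)\text{-safe},\qquad
\beta \text{ is } (A\cup s'\cup\{x\},c)\text{-safe}.
\]
We take these three conditions in turn.
\begin{itemize}
\item Since $e\le c$ and $e\le\sigma_i$, we have $A_{<e}=A(i,e)=A(i+1,e)$. By
Lemma~\ref{lem:forget}, the first condition holds if and only if (a) holds and $\alpha$ is
$(A(i+1,e),e)$-safe.
\item The second condition is (b).
\item The elements of $A\cup s'\cup\{x\}$ smaller than $c$ form the set $A(k+1,c)$, and those larger
than $c$ belong to $s'\cup\{x\}$. By Lemma~\ref{lem:forget}, the third condition holds if and only
if (c) holds and $\beta$ is $(A(k+1,c),c)$-safe.
\end{itemize}
Thus $\alpha x\beta$ is $(A,c)$-safe if and only if $k$ is admissible, $\alpha$ is
$(A(i+1,e),e)$-safe and $\beta$ is $(A(k+1,c),c)$-safe. Admissibility and the value of $e$ do not
depend on $\alpha$ or $\beta$. For a given $k$ these two words can therefore be chosen
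independently, which proves the formula.
\end{proof}

Take for example $\sigma=2431$. For the state $(1,4,5)$ the index $k=1$ is admissible, and it leads
to the state $(2,4,5)$, where $A=\{2\}$ and $x=4$. There $k=2$ and $k=3$ both give $d=1$ and violate
(b), because $1<2<4$. The index $k=4$ is admissible. It leads to $(3,4,4)$, and then with $k=4$ again
to $(4,4,3)$, whose entry is {\tt true}. These choices describe the order of transfer $2134$.

Both factors on the right-hand side of the recurrence are shorter than $\sigma[i..j]$. So the table
can be filled by increasing length, as in the classical parsing algorithm for context-free grammars
\cite{Younger67}.

\begin{algorithm}[H]
\KwData{a permutation $\sigma$ of size $n$}
\KwResult{{\tt true} if $\sigma$ is $2$-stack sortable, {\tt false} otherwise}
set $T(i,i-1,c)\leftarrow$ {\tt true} for all $1\le i,c\le n+1$\;
\For{$\ell$ from $1$ to $n$}{
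  \ForEach{state $(i,j,c)$ with $j-i+1=\ell$}{
    $T(i,j,c)\leftarrow$ {\tt false}\;
    \For{$k$ from $i$ to $j$}{
      $e\leftarrow\min\{\sigma_i,\sigma_{k+1},\dots,\sigma_j,c\}$\;
      \If{$k$ is admissible and $T(i+1,k,e)$ and $T(k+1,j,c)$}{
        $T(i,j,c)\leftarrow$ {\tt true}\;
      }
    }
  }
}
\Return $T(1,n,n+1)$\;
\caption{$\mathit{fillTable}(\sigma)$}\label{algo:table}
\end{algorithm}

\section{Complexity analysis}\label{sec:complexity}

We count operations on integers of ${\mathcal O}(\log n)$ bits. Admissibility can be tested by
scanning $\sigma$, so Algorithm~\ref{algo:table} is polynomial as it stands. A little preprocessing
saves a factor of $n$.

\begin{lem}\label{lem:constant}
After a preprocessing in time ${\mathcal O}(n^2)$, for any state $(i,j,c)$ and any index $k$ with
$i\le k\le j$, one can compute $e$ and test whether $k$ is admissible in constant time.
\end{lem}

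\begin{proof}
Tabulate the minimum and the maximum of every nonempty factor of $\sigma$, and the numbers
$N(p,v)=\#\{h\le p\mid\sigma_h\le v\}$ for $0\le p\le n$ and $0\le v\le n+1$. Each entry is obtained
in constant time from the entry for a factor with one letter less. The first two tables give $d$,
$e$, $\max s'$ and $\max s''$.

An integer belongs to $A$ if and only if it is a letter of $\sigma[1..i-1]$ smaller than $c$. So
(a), (b) and (c) amount to four tests of the form ``no letter $u$ of $\sigma[p..q]$ satisfies
$a<u<b$''. Such a test holds trivially if $b\le a$. Otherwise it holds if and only if
\[
N(q,b-1)-N(q,a)=N(p-1,b-1)-N(p-1,a).\qedhere
\]
\end{proof}

\begin{thm}
Whether a permutation of size $n$ is sortable with two stacks in series can be decided in polynomial
time. More precisely, Algorithm~\ref{algo:table} decides it in time ${\mathcal O}(n^4)$ and space
${\mathcal O}(n^3)$.
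\end{thm}

\begin{proof}
By Lemma~\ref{lem:recurrence} and induction on $\ell$, the algorithm computes every entry of the
sorting table correctly. By Lemma~\ref{lem:root} it returns the right answer. There are at most
$(n+1)^3$ states and at most $n$ indices $k$ for each of them, and each index costs constant time by
Lemma~\ref{lem:constant}.
\end{proof}

The algorithm also finds a sorting when one exists. Store one successful index $k$ with each true
entry of a nonempty factor. Unfolding these choices from $(1,n,n+1)$ gives a pass of $\sigma$ whose
output avoids $231$, and the proofs of Lemmas~\ref{lem:knuth} and~\ref{lem:passes} turn it into a
sequence of moves that sorts $\sigma$.

\end{document}
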